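\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}

\title{Scattering by a periodic array of subwavelength slits: a least energy proof of the asymptotics in the homogenization regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lin and Zhang derived a two-term expansion of the dispersion relation for a perfectly conducting slab with a periodic array of narrow slits, when the period is much smaller than the wavelength. We give a short proof of their theorem. The evanescent part of the field is eliminated by minimizing its energy, which leaves two exact linear equations. Their coefficients are expanded by comparing two minimum problems, and the eigenvalues are located by monotonicity. The tools are Fourier series, the Poincar\'e inequality, an orthogonal projection and the intermediate value theorem. The same two equations give the surface bound states, the reflection and transmission coefficients with their total transmission, and the enhancement of the electric field in the slits at low frequency.
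\end{abstract}

\section{Introduction}
A perfectly conducting slab perforated by closely spaced slits guides surface waves, known as spoof surface plasmons \cite{GMP,PMG}, and it can be transparent to an incident plane wave \cite{ADMB,BoS}. Lin and Zhang \cite{LZ} analyzed these effects quantitatively. Their central result is an expansion of the dispersion relation with an error quadratic in the slit width \cite[Theorem 3.2]{LZ}. Following Bonnetier and Triki \cite{BT}, they write integral equations on the apertures, expand two Green's functions, prove that a logarithmic integral operator is invertible, and perturb its inverse. The Fourier matching method of Zhou and Lu \cite{ZL} and of Lu, Wang and Zhou \cite{LWZ}, developed there for finitely many slits or holes, avoids the Green's function of the slit. It still requires the expansion and inversion of an infinite matrix. For matched asymptotic expansions on related gratings, see \cite{MM,Sch}. Our purpose is to prove the theorem of Lin and Zhang without expanding any kernel or infinite matrix, and without a Neumann series or Rouch\'e's theorem.

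The setting is as follows. The slab is $\{0<x_2<1\}$, and the slits are its subsets $\{|x_1-nd|<\varepsilon/2\}$, $n\in\mathbf Z$. The complement of the conductor is denoted by $\Omega_\varepsilon$, the wavenumber by $k$, and the ratio $\varepsilon/d$ by $\eta$. As in \cite{LZ}, there are two regimes:
\begin{itemize}
\item[(H1)] $\eta\in(0,1)$ is fixed, $k$ is bounded, and $\varepsilon\to0$;
\item[(H2)] $d$ is bounded below, and $\varepsilon\ll d\ll 1/k$.
\end{itemize}
In transverse magnetic polarization, the magnetic field $u\in H^1_{\rm loc}(\overline{\Omega_\varepsilon})$ satisfies
\begin{equation}\label{eq-pde}
\Delta u+k^2u=0\ \text{ in }\Omega_\varepsilon,\qquad
\partial_\nu u=0\ \text{ on }\partial\Omega_\varepsilon,\qquad
u(x_1+d,x_2)=e^{i\kappa d}u(x_1,x_2),
\end{equation}
with $\kappa\in(-\pi/d,\pi/d]$. Put $\kappa_n=\kappa+2\pi n/d$ and $\gamma_n=-i\sqrt{k^2-\kappa_n^2}$, the square root being cut along the negative imaginary axis, and write $\gamma=\gamma_0$. The radiation condition is
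\begin{equation}\label{eq-rad}
u-u^{\rm inc}=\sum_n u_n^+e^{i\kappa_nx_1-\gamma_n(x_2-1)}\quad(x_2>1),\qquad
u=\sum_n u_n^-e^{i\kappa_nx_1+\gamma_nx_2}\quad(x_2<0).
\end{equation}
For a plane wave with incident angle $|\theta|\le\theta_0<\pi/2$, we have $\kappa=k\sin\theta$, $\gamma=-ik\cos\theta$ and $u^{\rm inc}=e^{i\kappa x_1+\gamma(x_2-1)}$. For given $\kappa$, we call $k\in\mathbf C$ an eigenvalue if there is a nonzero solution with $u^{\rm inc}=0$. Below the light line, that is for $0<k<|\kappa|$, we have $\gamma=\sqrt{\kappa^2-k^2}>0$.

We prove the following results of \cite{LZ}, without using any lemma of that paper.
\begin{itemize}
\item[(i)] In the regime (H1), the eigenvalues below the light line have a two-term expansion with error $O(\varepsilon^2)$, and the eigenmodes are surface bound states. The expansion is the main theorem, Theorem \ref{thm-main}. One sign in its printed form has to be corrected; see Remark \ref{rmk-LZ}.
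\item[(ii)] In the regime (H1), the reflection and transmission coefficients are those of an effective slab, up to $O(k\varepsilon)$. This slab is transparent if $k\in\pi\mathbf N$ or $\cos\theta=\eta$ (Theorem \ref{thm-RT}).
\item[(iii)] In the regime (H2), the plane wave problem is uniquely solvable. The magnetic field in the slits is of order one, while the electric field is of order $\min(1/k,d/\varepsilon)$ (Theorem \ref{thm-H2}). On the apertures we compute the mean of the field. We do not treat its profile there \cite[Theorem 4.8]{LZ}, or complex $k$ in this regime.
\end{itemize}

The proof rests on one observation. Once the zeroth Fourier mode is removed on both sides of an aperture, the Helmholtz form is positive. The rest of the field is therefore the function of least energy with a prescribed jump across the aperture, and a least energy can be estimated with trial functions alone. Describing a junction by a few variational constants is the classical idea behind the equivalent circuits of Schwinger and Marcuvitz \cite{Mar,SS}. Variational methods for guided modes of gratings appear in \cite{BS,LM}. The splitting into even and odd fields and the reduction to the leading modes are also used in \cite{ZL,LWZ}, and the Dirichlet integral over two half-strips is used in the appendix of \cite{LZ} to prove invertibility. What we add is the direct comparison of energies in Lemma \ref{lem-compare}, which replaces the perturbation theory of operators.

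Section \ref{sec-energy} derives the two linear equations and expands their coefficients for both regimes. Sections \ref{sec-H1} and \ref{sec-H2} treat (H1) and (H2); the proof of the main theorem ends in Section \ref{sec-disp}. Section \ref{sec-concl} concludes, and the appendix translates our constants into those of \cite{LZ}.

\section{Least energy and the solution to the scattering problem}\label{sec-energy}
In this section we assume that
\begin{equation}\label{eq-standing}
k>0,\qquad \gamma\ne0,\qquad \varepsilon\le1,\qquad kd\le1,\qquad|\kappa|d\le1,\qquad\eta\le\eta_0<1,
\end{equation}
and all implied constants depend only on $\eta_0$.

Every solution is the sum of an even and an odd part with respect to $x_2=1/2$. We treat the two parities together, and label them $+$ and $-$ when necessary. In the coordinates $x=x_1$, $y=x_2-1$, half of a period consists of
\[
U^e=(-d/2,d/2)\times(0,\infty)\quad\text{and}\quad U^i=(-\varepsilon/2,\varepsilon/2)\times(-1/2,0),
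\]
joined along the aperture $\Gamma=(-\varepsilon/2,\varepsilon/2)\times\{0\}$. At $y=-1/2$, even fields satisfy the Neumann condition and odd fields the Dirichlet condition. We write $X=x/\varepsilon$ and $\psi=e^{i\kappa x}$, and $\|\cdot\|$ is the $L^2$ norm.

\subsection{Evanescent fields and their energy}
Let $W^e_\kappa$ consist of the $\kappa$-quasi-periodic functions $v\in H^1(U^e)$ with $\int v e^{-i\kappa x}\,dx=0$ for almost every $y$. Let $W^i$ consist of the $v\in H^1(U^i)$ with $\int v\,dx=0$ for almost every $y$, and with $v=0$ at $y=-1/2$ in the odd case. On $W=W^e_\kappa\times W^i$ define the jump and the energy form by
\[
[v]=(v^i-v^e)|_\Gamma,\qquad
Q(w,v)=\int_{U^e\cup U^i}\big(\nabla w\cdot\nabla\bar v-k^2w\bar v\big),\qquad Q(v)=Q(v,v).
\]
The horizontal frequencies present in $W$ are $\kappa_n$ with $n\neq0$ and $m\pi/\varepsilon$ with $m\ge1$. All have modulus at least $\pi/d$. Hence, on each of $U^e$ and $U^i$,
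\begin{equation}\label{eq-poincare}
\|v\|\le(d/\pi)\,\|\nabla v\|.
\end{equation}
Since $kd\le1$, the form $Q$ is an inner product on $W$, equivalent to that of $H^1$.

\begin{lem}\label{lem-N}
For each Lipschitz function $g$ on $\Gamma$, exactly one $w_g\in W$ has jump $g$ and is $Q$-orthogonal to all elements with zero jump. The form $N(g,f)=Q(w_g,w_f)$ is an inner product, and
\begin{equation}\label{eq-N}
N(g):=N(g,g)=\min_{[v]=g}Q(v)\le C\big(\sup|g|+\varepsilon\sup|g'|\big)^2.
\end{equation}
\end{lem}
\begin{proof}
Extend $g\bar\psi$ piecewise linearly to a Lipschitz function $\tilde g$ with zero integral and support in $|x|\le\varepsilon/(2\eta_0)$. Then $v^e=-\tilde g\psi e^{-y/\varepsilon}$, $v^i=0$ defines an element of $W$ with jump $g$, and its energy obeys the stated bound. The elements with zero jump form a closed subspace, by the trace theorem. Subtracting from $v$ its orthogonal projection onto this subspace gives $w_g$.
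\end{proof}

We shall also use the Fourier form of the energy. Suppose that the traces of $v^e$ and $v^i$ at $y=0$ are prescribed to be $\sum_{n\ne0}p_ne^{i\kappa_nx}$ and $\sum_{m\ge1}q_m\cos m\pi(X+\frac12)$. Then $Q$ is minimized mode by mode. With $\mu_m=\sqrt{(m\pi/\varepsilon)^2-k^2}$, the optimal profiles are $e^{-\gamma_ny}$ and $\cosh\mu_m(y+\frac12)/\cosh\frac{\mu_m}2$, where $\sinh$ replaces $\cosh$ in the odd case. Their energy is
\begin{equation}\label{eq-modes}
\sum_{n\ne0}d\gamma_n|p_n|^2+\frac12\sum_{m\ge1}\varepsilon\mu_m\Big(\tanh\frac{\mu_m}2\Big)^{\pm1}|q_m|^2,
\qquad d\gamma_n\ge4|n|,\quad\varepsilon\mu_m\ge2m.
\end{equation}
In particular, every $w_g$ has this form.

\subsection{Reduction to two linear equations}
The zeroth mode of the slit is $s_+(y)=\cos k(y+\frac12)$ or $s_-(y)=\sin k(y+\frac12)$. We abbreviate $s=s_\pm(0)$ and $s'=s_\pm'(0)$. For each parity, orthogonalizing $\psi$ against the constant function $1$ produces three numbers:
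\[
a=\frac1{N(1)}>0,\qquad\omega=aN(\psi,1),\qquad\beta=\frac{N(\psi-\omega)}{d}\ge0.
\]

\begin{prop}\label{prop-system}
The solutions of a given parity, with incident wave $I\psi e^{\gamma y}$ in $U^e$, are exactly the functions
\begin{equation}\label{eq-u}
u=\big(Ie^{\gamma y}+(A-I)e^{-\gamma y}\big)\psi+w\ \text{ in }U^e,\qquad
u=Bs_\pm(y)+w\ \text{ in }U^i,
\end{equation}
where $w=w_{A\psi-Bs}$ and
\begin{equation}\label{eq-system}
(\gamma+\beta)A+\eta\bar\omega s'B=2\gamma I,\qquad\omega A=(s+\varepsilon as')B.
\end{equation}
Moreover,
\begin{equation}\label{eq-Qw}
Q(w)=a\varepsilon^2|Bs'|^2+d\beta|A|^2.
\end{equation}
\end{prop}
\begin{proof}
Split off the zeroth modes, writing $u=F(y)\psi+w$ in $U^e$ and $u=G(y)+w$ in $U^i$. The radiation condition says that $w\in W$ and that $F$ is as in \eqref{eq-u}, with $A=F(0)$. The two traces of $u$ on $\Gamma$ agree if and only if $[w]=g:=A\psi-G(0)$.

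Split a test function in the same way into $\tilde F$, $\tilde G$ and $v$, so that $[v]=\tilde F(0)\psi-\tilde G(0)$. By orthogonality on each horizontal section, the weak form of \eqref{eq-pde} is
\[
d\int_0^\infty\big(F'\overline{\tilde F'}+\gamma^2F\overline{\tilde F}\big)\,dy
+\varepsilon\int_{-1/2}^0\big(G'\overline{\tilde G'}-k^2G\overline{\tilde G}\big)\,dy+Q(w,v)=0.
\]
Here $\tilde F$ has bounded support. By a cutoff in $y$, any $v\in W$ with the required jump is allowed.

When $\tilde F(0)=\tilde G(0)=0$, the three parts vary independently. These tests say precisely that $G=Bs_\pm$ for some $B$ and that $w=w_g$. Then $Q(w,v)=N(g,[v])$, and after integration by parts the remaining tests become
\[
d\gamma(A-2I)+N(g,\psi)=0,\qquad\varepsilon Bs'=N(g,1).
\]
Finally, the decomposition $g=(\omega A-Bs)+A(\psi-\omega)$ is $N$-orthogonal. It gives
\begin{gather*}
aN(g,1)=\omega A-Bs,\qquad N(g,\psi)=\bar\omega N(g,1)+d\beta A,\\
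N(g)=a|N(g,1)|^2+d\beta|A|^2,
\end{gather*}
and hence \eqref{eq-system} and \eqref{eq-Qw}.
\end{proof}

Up to sign, the determinant of \eqref{eq-system} is
\begin{equation}\label{eq-D}
D=(\gamma+\beta)(s+\varepsilon as')+\eta|\omega|^2s'.
\end{equation}
If $D\ne0$, the unique solution for $I=1$ is
\begin{equation}\label{eq-AB}
A=2\gamma(s+\varepsilon as')/D,\qquad B=2\gamma\omega/D.
\end{equation}

\subsection{Asymptotic expansion of the coefficients}
Let $W_0$ and $N_0$ be the space and the form obtained by taking $k=\kappa=0$ and replacing $U^i$ by the half-strip $(-\varepsilon/2,\varepsilon/2)\times(-\infty,0)$. Lemma \ref{lem-N} applies unchanged, and $N_0(g)$ is the least Dirichlet integral with jump $g$. The Dirichlet integral is invariant under dilations, so the positive numbers
\begin{equation}\label{eq-a0b0}
a_0=1/N_0(1),\qquad b_0=N_0(X)
\end{equation}
depend only on $\eta$. The reflection $x\mapsto-x$ shows that $N_0(X,1)=0$. Put
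\[
\delta=(k+|\kappa|)d+e^{-1/\varepsilon}.
\]

\begin{lem}\label{lem-compare}
For every Lipschitz $g$, we have $N(g)\le(1+C\delta)N_0(g)$ and $N_0(g)\le(1+C\delta)N(g)$.
\end{lem}
\begin{proof}
It suffices to turn a trial function for either minimum into one for the other, keeping both traces on $\Gamma$ and multiplying the energy by at most $1+C\delta$.

In the slit, take the optimal extension of the same trace. The weight $\varepsilon\mu_m(\tanh\frac{\mu_m}2)^{\pm1}$ in \eqref{eq-modes} and its counterpart $m\pi$ for $N_0$ differ by a factor of at most $1+C\delta$.

In $U^e$, the term $k^2\|v\|^2$ affects the energy only by such a factor, by \eqref{eq-poincare}. It remains to pass from $W^e_\xi$ to $W^e_{\xi'}$, where $\{\xi,\xi'\}=\{0,\kappa\}$. We make the whole change above the conductor. Choose a Lipschitz function $\chi(x)\ge0$ supported in $[\varepsilon/2,d/2]$, with $\int\chi=d$ and $\chi+d|\chi'|\le C$, and let $\vartheta(x)=\int_0^x\chi$. For $v\in W^e_\xi$ set
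\[
\tilde v=e^{i(\xi'-\xi)\vartheta}v-M(y)\chi e^{i\xi'x},\qquad
M(y)=\frac1d\int_{-d/2}^{d/2}ve^{-i\xi x}\big(e^{i(\xi'-\xi)(\vartheta-x)}-1\big)\,dx.
\]
The first term of $\tilde v$ is $\xi'$-quasi-periodic, and $M$ is its zeroth Fourier coefficient because $\int ve^{-i\xi x}dx=0$. Thus $\tilde v\in W^e_{\xi'}$. Also $\tilde v=v$ for $|x|<\varepsilon/2$. The bracket in $M$ is $O(|\kappa|d)$, so the Cauchy--Schwarz inequality and \eqref{eq-poincare} give
\[
\|\nabla\tilde v\|\le\|\nabla v\|+C|\kappa|\,\|v\|+C|\kappa|d\,\|\partial_yv\|\le(1+C\delta)\|\nabla v\|.\qedhere
\]
\end{proof}

\begin{lem}\label{lem-coeff}
For both parities,
\[
a=a_0\big(1+O(\delta)\big),\qquad
\omega=1+O\big(\delta|\kappa|\varepsilon\sqrt a\,\big),\qquad
\beta=\varepsilon\eta\kappa^2\big(b_0+O(\delta)\big),\qquad b_0\le C.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem-compare} and polarization, $|N(g,f)-N_0(g,f)|\le C\delta\sqrt{N(g)N(f)}$. By \eqref{eq-N}, $N(X)$ and $b_0$ are bounded. This gives the formula for $a$, as well as $N(X)=b_0+O(\delta)$ and $N(X,1)=O(\delta/\sqrt a)$. Now write $\psi-1=i\kappa\varepsilon X+r$. Then $N(r)^{1/2}\le C\kappa^2\varepsilon^2\le C\delta|\kappa|\varepsilon$ by \eqref{eq-N}. The other two formulas follow on substituting into
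\[
\omega-1=aN(\psi-1,1),\qquad d\beta=N(\psi-1)-|\omega-1|^2/a.\qedhere
\]
\end{proof}

\section{Homogenization regime (H1): dispersion relation, bound states and total transmission}\label{sec-H1}
Here $\eta=\eta_0$ is fixed and $k$, $\kappa$ are bounded. Section \ref{sec-energy} applies for small $\varepsilon$, with $\delta=O(\varepsilon)$ and $a=O(1)$.

\subsection{Expansion of the dispersion relation}\label{sec-disp}
Fix $\kappa\ne0$. For $0<k<|\kappa|$ define
\[
h_\pm(k)=-\frac s{s'}=\frac{\cot k}k\pm\frac1{k\sin k},\qquad
c_\pm(k)=h_\pm(k)-\frac\eta\gamma,\qquad
L(k)=a_0-b_0\frac{\eta^2\kappa^2}{\kappa^2-k^2}.
\]
The $c_\pm$ are the leading-order dispersion functions of \cite{LZ}. For integers $0\le j<|\kappa|/\pi$, let $J_j=(j\pi,(j+1)\pi)\cap(0,|\kappa|)$.

\begin{lem}\label{lem-roots}
Let $\pm$ be the sign of $(-1)^j$. On $J_j$ we have $h_\mp<0$, $h_\pm'<0$ and $c_\pm'<0$. The function $c_\pm$ has exactly one root $k_{j,0}$ in $J_j$, and $c_\mp$ has none.
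\end{lem}
\begin{proof}
On $J_j$ we have $kh_\pm=\cot\frac{k-j\pi}2$ and $kh_\mp=-\tan\frac{k-j\pi}2$, and $\eta/\gamma$ is positive and increasing. The function $c_\pm$ tends to $+\infty$ at the left end of $J_j$ and is negative near the right end.
\end{proof}

\begin{thm}\label{thm-main}
Fix $\eta\in(0,1)$, $\kappa\ne0$ and $0\le j<|\kappa|/\pi$, and let $\pm$ be the sign of $(-1)^j$. For all small $\varepsilon$, there is exactly one eigenvalue $k_j\in\mathbf C$ with $\Re k_j\in J_j$. It is real, its eigenspace is spanned by one mode of parity $\pm$, and
\begin{equation}\label{eq-main}
k_j=k_{j,0}+\frac{L(k_{j,0})}{c_\pm'(k_{j,0})}\,\varepsilon+O(\varepsilon^2).
\end{equation}
\end{thm}
\begin{proof}
If $0<\Re k<|\kappa|$, then $\Re\gamma_n>0$ for all $n$, so an eigenmode decays exponentially. Green's identity over one period gives $\|\nabla u\|^2=k^2\|u\|^2$. Hence $k$ is real.

On $J_j$ we have $s'\ne0$ and $\gamma+\beta>0$. By Proposition \ref{prop-system}, a mode of a given parity exists if and only if $D=0$, and it is then unique up to a factor. The equation $D=0$ reads
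\begin{equation}\label{eq-exact}
h(k)=Z(k),\qquad Z:=\varepsilon a+\frac{\eta|\omega|^2}{\gamma+\beta}>0.
\end{equation}
Since $h_\mp<0$, only the parity $\pm$ can occur.

Minimizing a quadratic function of $A\in\mathbf C$, we find
\[
\frac\varepsilon Z=\min_A\Big(d(\gamma+\beta)|A|^2+\frac{|\omega A-1|^2}a\Big)
=\min_{A,\,v:\ [v]=A\psi-1}\Big(d\sqrt{\kappa^2-k^2}\,|A|^2+Q(v)\Big).
\]
The last constraint does not involve $k$, and the expression being minimized is concave and nonincreasing in $k^2$. The minimum inherits both properties, so $Z$ is continuous and nondecreasing. Thus $h_\pm-Z$ is continuous and strictly decreasing on $J_j$, and has at most one zero there.

By Lemma \ref{lem-coeff}, we have $a=a_0+O(\varepsilon)$, $\omega=1+O(\varepsilon^2)$ and $\beta=\varepsilon\eta\kappa^2b_0+O(\varepsilon^2)$. Therefore
\[
h_\pm(k)-Z(k)=c_\pm(k)-\varepsilon L(k)+O(\varepsilon^2)
\]
uniformly near $k_{j,0}$. Since $c_\pm'(k_{j,0})<0$, the intermediate value theorem gives a zero $k_j=k_{j,0}+O(\varepsilon)$. At this zero, $0=c_\pm'(k_{j,0})(k_j-k_{j,0})-\varepsilon L(k_{j,0})+O(\varepsilon^2)$, which is \eqref{eq-main}.
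\end{proof}

\begin{rmk}\label{rmk-LZ}
Lin and Zhang express the correction through $\alpha=\langle K^{-1}1,1\rangle$, where $K$ is an integral operator. We check in the appendix that $1/\alpha+3\ln2/\pi=-L(k)$ whenever $K^{-1}$ exists. In their notation, \eqref{eq-main} is therefore
\[
k_j=k_{j,0}-\frac1{c_\pm'(k_{j,0})}\Big(\frac1{\alpha(k_{j,0},\kappa)}+\frac{3\ln2}\pi\Big)\varepsilon+O(\varepsilon^2).
\]
This is \cite[Theorem 3.2]{LZ}. The correction is printed there with a plus sign, but equations (3.1) and (3.2) of that paper also give a minus sign. The $k_{j,0}$ are all the positive roots of $c_\pm$. The further branches listed in \cite[Lemma 3.1]{LZ} solve only the squared equation.
\end{rmk}

\subsection{Eigenmodes and surface bound states}
Away from the aperture, the evanescent part is controlled by its energy. Indeed, \eqref{eq-modes} gives $|p_n|,|q_m|\le CQ(w)^{1/2}$ for $w=w_g$. Summing the two series, we obtain under \eqref{eq-standing}
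\begin{equation}\label{eq-decay}
\begin{aligned}
|w|&\le CQ(w)^{1/2}e^{-4y/d}&&\text{for }y\ge d,\\
|w|+\varepsilon|\nabla w|&\le CQ(w)^{1/2}e^{-2|y|/\varepsilon}&&\text{for }-1/2\le y\le-\varepsilon.
\end{aligned}
\end{equation}
Take $k=k_j$ and normalize the mode by $Bs'=-1$. Then \eqref{eq-system} gives $A=\eta\bar\omega/(\gamma+\beta)=\eta/\gamma+O(\varepsilon)$, and \eqref{eq-Qw} gives $Q(w)=O(\varepsilon^2)$. Hence
\begin{align*}
u&=\big(\eta/\gamma+O(\varepsilon)\big)e^{i\kappa x-\gamma y}+O(\varepsilon e^{-4y/d})&&\text{for }y\ge d,\\
u&=-s_\pm(y)/s'+O(\varepsilon e^{-2|y|/\varepsilon})&&\text{for }-1/2\le y\le-\varepsilon.
\end{align*}
The other half of the mode is obtained by reflection. Since $\gamma>0$, the mode is bound to the slab.

\subsection{Effective medium and total transmission}
For a plane wave incident from above, $u=\frac12(u_++u_-)$, where $u_\pm$ are the even and odd solutions with $I=1$. By \eqref{eq-u}, the coefficients $R=u_0^+$ and $T=u_0^-$ in \eqref{eq-rad} are
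\begin{equation}\label{eq-RT}
R=\tfrac12(A_++A_-)-1,\qquad T=\tfrac12(A_+-A_-).
\end{equation}

\begin{thm}\label{thm-RT}
Fix $\eta\in(0,1)$. For small $\varepsilon$, uniformly for bounded $k>0$ and $|\theta|\le\theta_0$, the scattering problem has a unique solution, with $R=R_0+O(k\varepsilon)$ and $T=T_0(1+O(k\varepsilon))$. Here
\[
R_0=\frac{i(\eta^2-\cos^2\theta)\sin k}{P},\qquad T_0=\frac{2\eta\cos\theta}{P},
\]
and $P=2\eta\cos\theta\cos k-i(\eta^2+\cos^2\theta)\sin k$. At distance $t\ge d$ from the slab, the terms $n\ne0$ in \eqref{eq-rad} add up to $O(k\varepsilon e^{-4t/d})$.
\end{thm}
\begin{proof}
Let $D^0=\gamma s+\eta s'$. Since $\gamma=-ik\cos\theta$ and $s^2+(s'/k)^2=1$, we have $|D^0|\ge k\min(\eta,\cos\theta_0)$. Lemma \ref{lem-coeff} gives $D=D^0+O(k^2\varepsilon)$. Hence $D\ne0$ for both parities, and \eqref{eq-AB} gives $A=2\gamma s/D^0+O(k\varepsilon)$ and $B=O(1)$. Substitution into \eqref{eq-RT}, with $D^0_+D^0_-=-ik^2P/2$, yields $R=R_0+O(k\varepsilon)$ and $T=T_0+O(k\varepsilon)$. Note that $|T_0|$ is bounded below. The last assertion follows from \eqref{eq-Qw} and \eqref{eq-decay}.
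\end{proof}

With $a=\beta=0$ and $\omega=1$, the system \eqref{eq-system} reads $F'(0)=\eta G'(0)$, $F(0)=G(0)$. These are the transmission conditions for a slab with permittivity $\operatorname{diag}(\infty,1/\eta)$ and permeability $\eta$, the effective medium of \cite{LZ}. Its dispersion relation is thus $c_\pm=0$, and its scattering coefficients are $R_0$ and $T_0$. We have $R_0=0$ and $|T_0|=1$ at all angles if $k\in\pi\mathbf N$, and at all frequencies if $\cos\theta=\eta$. The latter is the Brewster angle of \cite{ADMB}.

\begin{rmk}
The error in $R$ is written as a relative one in \cite{LZ}, but it must be read additively. For $\theta=0$ and $k=\pi$ we have $R_0=0$, whereas \eqref{eq-AB} and \eqref{eq-RT} give $R=\gamma\varepsilon a_+/(\gamma\varepsilon a_++\eta)\ne0$.
\end{rmk}

\section{Homogenization regime (H2): enhancement of the electric field}\label{sec-H2}
Let $d\ge d_0>0$, $kd\le1$ and $\eta\le1/3$, and consider an incident plane wave. Put
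\[
\Lambda=\ln\frac d\varepsilon,\qquad
\tau=\frac\gamma{\gamma+2\eta}=\frac{kd\cos\theta}{kd\cos\theta+2i\varepsilon}.
\]
We assume that $k$ and $\varepsilon\Lambda$ are sufficiently small. Constants depend only on $d_0$ and $\theta_0$. Note that $|\tau|$ is comparable to $\min(1,kd/\varepsilon)$, so that $k\le C|\tau|$.

\subsection{The field in the slits}
\begin{lem}\label{lem-log}
We have $a\le C\Lambda$.
\end{lem}
\begin{proof}
Since $[w_1]=1$ and $w_1^i$ has zero mean on $\Gamma$, the mean of $w_1^e$ on $\Gamma$ is $-1$. The mean of $e^{i\kappa_nx}$ on $\Gamma$ has modulus at most $\min(1,|n\eta|^{-1})$. By \eqref{eq-modes} and the Cauchy--Schwarz inequality,
\[
1\le Q(w_1)\sum_{n\ne0}\frac{\min(1,|n\eta|^{-2})}{4|n|}\le\frac{C\Lambda}a.\qedhere
\]
\end{proof}

\begin{thm}\label{thm-H2}
The scattering problem has a unique solution. Its mean $u_0(x_2)$ across the slit $|x_1|<\varepsilon/2$ satisfies, for $0\le x_2\le1$,
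\[
u_0=1+\tau(2x_2-1)+O\big(k^2d+k\varepsilon+\varepsilon\Lambda|\tau|^2\big),\qquad
u_0'=2\tau+O\big(k^2+\varepsilon\Lambda|\tau|^2\big).
\]
If $t=\min(x_2,1-x_2)\ge\varepsilon$, then $|u-u_0|+\varepsilon|\nabla(u-u_0)|\le C\varepsilon\sqrt\Lambda\,|\tau|\,e^{-2t/\varepsilon}$.
\end{thm}
\begin{proof}
Lemmas \ref{lem-coeff} and \ref{lem-log} give $\beta=O(k^2\varepsilon\eta)$ and $\omega-1=O(\delta k\varepsilon\sqrt\Lambda)$. The latter is $O(k^2d+k\varepsilon)$ because $\varepsilon\Lambda\le1$. It is also $O(\varepsilon\Lambda|\tau|)$ because $k\le C|\tau|$.

In the even case, $s=1+O(k^2)$ and $s'=O(k^2)$, so \eqref{eq-D} gives $D_+=\gamma(1+O(k^2+k\varepsilon))$. In the odd case, $2s/k$ and $s'/k$ are $1+O(k^2)$, so
\begin{align*}
2D_-/k&=\gamma\big(1+O(k^2+\varepsilon\Lambda)\big)+2\eta\big(1+O(k^2+\varepsilon\Lambda|\tau|)\big)\\
&=(\gamma+2\eta)\big(1+O(k^2+\varepsilon\Lambda|\tau|)\big).
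\end{align*}
Here we used $|\gamma+2\eta|\ge\max(|\gamma|,2\eta)$, which holds because $\gamma$ is imaginary. Thus $D_\pm\ne0$, and by \eqref{eq-AB},
\[
\tfrac12B_+=1+O(k^2d+k\varepsilon),\qquad
\tfrac12kB_-=2\tau\big(1+O(k^2+\varepsilon\Lambda|\tau|)\big).
\]
The two expansions follow from $u_0=\frac12B_+\cos k(x_2-\frac12)+\frac12B_-\sin k(x_2-\frac12)$. For both parities we have $Bs'=O(|\tau|)$, and $A=O(1)$ by the second equation of \eqref{eq-system}. So \eqref{eq-Qw} gives $Q(w)\le C\varepsilon^2\Lambda|\tau|^2$, and \eqref{eq-decay} completes the proof.
\end{proof}

\subsection{Dependence on the frequency and the period}
In units where the vacuum impedance is one, the electric field is $E=(i/k)(\partial_{x_2}u,-\partial_{x_1}u,0)$. The mean of $E_1$ across the slit, apertures included, is $iu_0'/k$, with leading term $2i\tau/k$. Its size is thus of order $\min(1/k,d/\varepsilon)$, which grows with the period until it saturates at $1/k$. For fixed $d$ and $k=\varepsilon^\sigma$, expanding $\tau$ in Theorem \ref{thm-H2} gives
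\begin{align*}
u_0&=\begin{cases}
2x_2+O(\varepsilon^{2\sigma}+\varepsilon^{1-\sigma}),&0<\sigma<1,\\
1+\frac i2d\cos\theta\,(1-2x_2)\varepsilon^{\sigma-1}+O(\varepsilon^{\sigma+1}+\varepsilon^{2\sigma-2}),&\sigma>1,
\end{cases}\\
\frac{iu_0'}k&=\begin{cases}
2i\varepsilon^{-\sigma}+O(\varepsilon^\sigma+\varepsilon^{1-2\sigma}),&0<\sigma<1,\\
\varepsilon^{-1}d\cos\theta+O(\varepsilon^{\sigma-2}),&\sigma>1.
\end{cases}
\end{align*}
These are the expansions in \cite[Theorems 4.3 and 4.4]{LZ}. For $\sigma>1$, the coefficient of $\varepsilon^{\sigma-1}$ is the one obtained in the proof of Theorem 4.3 there, which differs from the one in its statement.

\section{Conclusion}\label{sec-concl}
For each parity, the aperture enters the scattering problem only through the three numbers $a$, $\omega$ and $\beta$. They are defined by a least energy, and one comparison with a static problem determines them to the required order. The dispersion relation, the total transmission and the enhancement in the slits then follow from the same pair of linear equations.

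\appendix
\section{The constant $\alpha$ of Lin and Zhang}
This appendix is used only for the change of notation in Remark \ref{rmk-LZ}. Put $t=X+\frac12\in(0,1)$ and $z=\kappa\eta/\sqrt{k^2-\kappa^2}$, so that $L(k)=a_0+z^2b_0$. In the regime (H1), the operator $K:\tilde H^{-1/2}(0,1)\to H^{1/2}(0,1)$ of \cite{LZ} has the kernel
\[
\frac1\pi\ln\Big|\sin\frac{\pi(t+t')}2\,\sin\frac{\pi(t-t')}2\,\sin\pi\eta(t-t')\Big|+z(t-t').
\]
Let $\langle\cdot,\cdot\rangle$ be the bilinear duality between these two spaces. By the series $\sum_{n\ge1}n^{-1}\cos nt=-\ln|2\sin(t/2)|$,
\[
K\varphi=-S\varphi-\frac{3\ln2}\pi\langle\varphi,1\rangle+z\big(X\langle\varphi,1\rangle-\langle\varphi,X\rangle\big),
\]
where
\[
S\varphi=\sum_{n\ne0}\frac{\langle\varphi,e^{-2\pi in\eta t}\rangle}{2\pi|n|}\,e^{2\pi in\eta t}
+\sum_{m\ge1}\frac{2\langle\varphi,\cos m\pi t\rangle}{m\pi}\,\cos m\pi t.
\]

The jump maps $W_0$ boundedly onto $H^{1/2}(0,1)$: functions of zero mean are traces from the slit, and constants are covered by Lemma \ref{lem-N}. Let $w_g$ now be the minimizer for $N_0(g)$. The functional $v\mapsto\int\nabla w_g\cdot\nabla v$ on $W_0$ vanishes when $[v]=0$. It therefore equals $\langle\varphi_g,[v]\rangle$ for some $\varphi_g\in\tilde H^{-1/2}(0,1)$. Write the traces of $w_g^e$ and $w_g^i$ as $\sum p_ne^{2\pi in\eta t}$ and $\sum q_m\cos m\pi t$. Taking for $v$ a single decaying harmonic mode on one side, and zero on the other, gives
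\[
2\pi|n|p_n=-\langle\varphi_g,e^{-2\pi in\eta t}\rangle,\qquad
\tfrac12m\pi q_m=\langle\varphi_g,\cos m\pi t\rangle.
\]
Hence $S\varphi_g=[w_g]=g$. Also $\langle\varphi_g,f\rangle=N_0(g,f)$ for real Lipschitz $f$. Consequently $\varphi=a_0\varphi_1+z\varphi_X$ satisfies $\langle\varphi,1\rangle=1$, $\langle\varphi,X\rangle=zb_0$ and $S\varphi=a_0+zX$. It follows that
\[
K\varphi=-L(k)-\frac{3\ln2}\pi .
\]
If $K$ is invertible, applying $K^{-1}$ and pairing with $1$ gives $1/\alpha+3\ln2/\pi=-L(k)$, as claimed.

\end{document}
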